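\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theo}[Lemma]{Theorem}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}{Example}
\newtheorem{Conj}{Conjecture}
\newtheorem{Prob}{Problem}

\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title{On the conjugacy of nilpotent injectors\\ and of large nilpotent subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $B$-injector of a finite group is a maximal nilpotent subgroup that contains a nilpotent subgroup of class at most~2 of the largest possible order. We disprove Bialostocki's conjecture that the $B$-injectors of a finite group are conjugate, and also its analogue for subgroups of odd order. In both settings the injectors may have arbitrarily many distinct orders and need not be pronormal. We then remove the bound on the class and solve the conjugacy problem for solvable groups: nilpotent $\pi$-subgroups of maximal order are conjugate in every finite solvable group if and only if there is no Mersenne prime $p>3$ such that $\pi$ contains all prime divisors of $p(p-1)$.
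\end{abstract}

\section*{Introduction}

All groups in the paper are finite. The letter $\pi$ stands for a set of primes, $\pi(n)$ is the set of prime divisors of an integer~$n$, and $\pi(G)=\pi(|G|)$.

In a solvable group $G$ the maximal nilpotent subgroups containing the Fitting subgroup $F(G)$ form a single conjugacy class. They are the \emph{nilpotent injectors} of~$G$ \cite{FGH,Mann}. Arad and Chillag \cite{AC} (see also \cite{Gl}) described these subgroups without reference to $F(G)$, and their description makes sense in any group.

Let $c\in\{2,3,\dots,\infty\}$. Denote by $d_c^\pi(G)$ the largest order of a nilpotent $\pi$-subgroup of $G$ of class at most~$c$, and by $\cA_c^\pi(G)$ the set of such subgroups having this order. Let $\cI_c^\pi(G)$ be the set of maximal nilpotent $\pi$-subgroups of $G$ that contain a member of $\cA_c^\pi(G)$. We omit $\pi$ when it is the set of all primes. The members of $\cI_2(G)$ are called \emph{$B$-injectors}. By \cite{AC}, the $B$-injectors of a solvable group are exactly its nilpotent injectors. Since $\cI_c^{\{p\}}(G)$ is the set of Sylow $p$-subgroups, the following conjecture of Bialostocki asks for a Sylow theorem for nilpotent subgroups.

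\begin{Conj}[see \cite{BiS,NeA}]\label{cB}
In every group the $B$-injectors are conjugate.
\end{Conj}

Besides solvable groups, the conjecture has been confirmed for

$\bullet$ symmetric and alternating groups \cite{BiS,BiA};

$\bullet$ general linear groups \cite{Sheu};

$\bullet$ sporadic simple groups \cite{AHN};

$\bullet$ groups in which every local subgroup $L$ satisfies $C_L(F(L))\le F(L)$ \cite{Fl}.

The most general result known to us is due to A.~Neumann, who announced in \cite{NeA} that the conjecture holds for all groups apart from some special cases that can be determined. The announcement does not list these cases or say whether the conjecture fails in them. We have not had access to the text of her dissertation \cite{NeT}.

Morris \cite{Mo} studied the version for subgroups of odd order, the \emph{odd nilpotent injectors}. He proved the next statement for minimal simple groups and obtained restrictions on a minimal counterexample.

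\begin{Conj}[\cite{Mo}]\label{cO}
If $\pi$ is the set of odd primes, then for every group $G$ the members of $\cI_2^\pi(G)$ are conjugate.
\end{Conj}

Conjecture~\ref{cB} already fails in a group of order $57600$.

\begin{Ex}\label{small}
Let $D$ be the dihedral group of order 16, and let $\alpha,\beta\colon D\to\{\pm1\}$ be distinct epimorphisms. Put
$$
G=\{(g_1,g_2,x)\in\Sym_5\times\Sym_5\times D\mid \operatorname{sgn}g_1=\alpha(x),\ \operatorname{sgn}g_2=\beta(x)\}.
$$
A nilpotent subgroup of $\Sym_5$ has at most 5 even elements, and at most 4 if it contains an odd permutation. Let $A\le G$ be nilpotent of class at most~2. Its image $B$ in $D$ is proper, because $D$ has class~3. If $|B|\le4$, then $|A|\le4\cdot5\cdot5=100$. If $|B|=8$, then $\alpha$ or $\beta$ is nontrivial on~$B$, and $|A|\le8\cdot5\cdot4=160$. Now let $Z$ and $P$ be a Sylow 5-subgroup and a Sylow 2-subgroup of $\Sym_5$. The subgroups
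$$
G\cap(Z\times P\times\ker\alpha)\quad\text{and}\quad G\cap(P\times Z\times\ker\beta)
$$
have class~2 and order~160. They are maximal nilpotent in~$G$, since $Z$ and $P$ are maximal nilpotent in $\Sym_5$. So they are $B$-injectors. They are not conjugate, since their first projections are $Z$ and~$P$.
\end{Ex}

One could hope to save the conjectures by raising the bound on the class, or by asking only for some consequence of conjugacy. Recall that a subgroup $H$ of $G$ is \emph{pronormal} if $H$ and $H^g$ are conjugate in $\langle H,H^g\rangle$ for all $g\in G$. Our first theorem refutes Conjectures~\ref{cB} and~\ref{cO} together with several such weakenings.

\begin{Theo}\label{T1}
Let $\pi$ be the set of all primes or the set of odd primes, and let $c\ge2$ and $k$ be positive integers. There exists a group $G$ such that $\cI_c^\pi(G)$ contains $k$ subgroups of pairwise distinct orders, and also contains a subgroup that is not pronormal in~$G$.
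\end{Theo}

There remains the case $c=\infty$. The set $\cI_\infty(G)=\cA_\infty(G)$ consists of the nilpotent subgroups of maximal order, which are called \emph{large}. For simple groups they were found by Vdovin \cite{Vd}. Bialostocki \cite{BiP} showed that they contain $F(G)$ if $F(G)$ has odd order and the Sylow 2-subgroups of $G$ are abelian. In a solvable group of this kind, and in particular in a group of odd order (see also \cite{Ar}), the large nilpotent subgroups are therefore injectors, and so they are conjugate. This argument does not extend to all solvable groups.

\begin{Ex}\label{aff}
Let $p$ be a Mersenne prime. The group $\Gamma{\rm L}_1(p^2)$ is nilpotent of order $2(p^2-1)$. It is a large nilpotent subgroup of ${\rm A}\Gamma{\rm L}_1(p^2)$ and meets the Fitting subgroup trivially (see Lemma~\ref{L:aff}).
\end{Ex}

\begin{Prob}\label{pL}
Are the large nilpotent subgroups of a group, or at least of a solvable group, always conjugate?
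\end{Prob}

We call a set of primes \emph{exceptional} if it contains $\pi(p(p-1))$ for some Mersenne prime $p>3$. The first examples are $\{2,3,7\}$ and $\{2,3,5,31\}$. The next two theorems answer Problem~\ref{pL}.

\begin{Theo}\label{T2}
If $G$ is solvable and $\pi(G)$ is not exceptional, then the large nilpotent subgroups of $G$ are conjugate.
\end{Theo}

Every exceptional set contains 2 and~3. Thus Theorem~\ref{T2} covers all solvable groups of order not divisible by~6, and also, for instance, all solvable $\{2,3,5\}$-groups.

\begin{Theo}\label{T3}
For every Mersenne prime $p>3$ there exists a solvable group $G$ with $\pi(G)=\pi(p(p-1))$ that has two nonisomorphic large nilpotent subgroups. Moreover, $G\wr\ZZ_p$ has a large nilpotent subgroup that is not pronormal.
\end{Theo}

\begin{Cor}\label{C}
The following conditions on a set of primes $\pi$ are equivalent:

$(1)$ in every solvable group the nilpotent $\pi$-subgroups of maximal order are conjugate;

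$(2)$ in every solvable group these subgroups are isomorphic;

$(3)$ in every solvable group these subgroups are pronormal;

$(4)$ $\pi$ is not exceptional.
\end{Cor}

Indeed, any two $\pi$-subgroups of a solvable group can be conjugated into one Hall $\pi$-subgroup, so Theorem~\ref{T2} gives $(4)\Rightarrow(1)$. Condition (1) implies~(2), and it implies (3) when applied to the subgroups $\langle H,H^g\rangle$. By Theorem~\ref{T3}, each of (2) and (3) implies~(4).

The proofs depend neither on the classification of finite simple groups nor on machine computation.

\section{Notation and preliminary results}

For an integer $n$ and a prime $r$, we write $n_r$ for the largest power of $r$ dividing~$n$. If $H$ is nilpotent, then $H_r$ and $H_{r'}$ are its Sylow $r$-subgroup and its Hall $r'$-subgroup. The cyclic group $\ZZ_r$ is written additively. Put $\rho_r=r^{1/(r-1)}$. Then $(n!)_r\le\rho_r^{\,n-1}$ for $n\ge1$. Also $\rho_2=2$, and $\rho_r\le\sqrt3$ for odd~$r$.

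\begin{Lemma}\label{L:std}
$(1)$ If $G$ is solvable, then $C_G(F(G))=Z(F(G))$.

$(2)$ Let a $p'$-group $X$ act on a $p$-group $P$, and let $W_1,\dots,W_k$ be the factors of an $X$-invariant subnormal series of~$P$. Then $|C_P(X)|=\prod_i|C_{W_i}(X)|$. In particular, if $X$ centralizes every $W_i$, then it centralizes~$P$.
\end{Lemma}

\begin{proof}
See \cite[Sections 6.1 and 8.2]{KS}.
\end{proof}

\begin{Lemma}\label{L:ker}
Let $r$ be a prime, let $Y=X^r$ be the base group of the regular wreath product $X\wr\ZZ_r$, and let $N$ be a nilpotent subgroup of $X\wr\ZZ_r$ with $N\not\le Y$. Then the kernel of the first projection $N\cap Y\to X$ is an $r$-group.
\end{Lemma}

\begin{proof}
There is an $r$-element $y\in N\setminus Y$, and it permutes the factors of $Y$ transitively. An $r'$-element of $N\cap Y$ commutes with~$y$, so all its coordinates are conjugate in~$X$. If the first coordinate is trivial, then the element is trivial.
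\end{proof}

The last assertion of the next lemma uses the cyclic shift argument that Vdovin and Revin applied to Hall subgroups in \cite[proof of Theorem~3]{VR}.

\begin{Lemma}\label{L:wr}
Let $X$ be a group, $2\le c\le\infty$, and let $r$ be a prime such that
$$
r\,|X|_r^{\,r-1}\,d_\infty^\pi(X)<d_c^\pi(X)^r.
$$
Put $G=X\wr\ZZ_r$. If $U_1,\dots,U_r\in\cI_c^\pi(X)$, then $U_1\times\dots\times U_r\in\cI_c^\pi(G)$. If the members of $\cI_c^\pi(X)$ are not all conjugate in~$X$, then some member of $\cI_c^\pi(G)$ is not pronormal in~$G$.
\end{Lemma}

\begin{proof}
Let $Y$ be the base group and $d=d_c^\pi(X)$. By Lemma~\ref{L:ker} and the hypothesis, a nilpotent $\pi$-subgroup of $G$ not contained in $Y$ has order less than~$d^r$. A nilpotent $\pi$-subgroup of $Y$ lies in the product of its projections, which is a nilpotent $\pi$-group of the same class. Hence $d_c^\pi(G)=d^r$, and $U_1\times\dots\times U_r$ is a maximal nilpotent $\pi$-subgroup of $G$ containing a member of $\cA_c^\pi(G)$.

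Suppose that $U,V\in\cI_c^\pi(X)$ are not conjugate, and put $H=V\times U\times\dots\times U$. A nontrivial cyclic shift $H^g$ of $H$ has first factor~$U$, so $H$ and $H^g$ are not conjugate in~$Y$. Since $\langle H,H^g\rangle\le Y$, the subgroup $H$ is not pronormal.
\end{proof}

For a Mersenne prime $p\ge3$, let $V(p)$ be the additive group of $\FF_{p^2}$ and let $\varphi_p$ be the field automorphism of order~2. Put
$$
\Gamma(p)=\FF_{p^2}^*\rtimes\langle\varphi_p\rangle=\Gamma{\rm L}_1(p^2),\qquad E(p)=V(p)\rtimes\Gamma(p).
$$

\begin{Lemma}\label{L:aff}
The group $\Gamma(p)$ is nilpotent of order $2(p^2-1)$. If $N\le E(p)$ is nilpotent, then $N=V(p)$, or $|N|\in\{p,2p\}$, or $|N|$ divides $2(p^2-1)$. In particular, if $|N|>p^2$, then $N$ is a complement to $V(p)$.
\end{Lemma}

\begin{proof}
Since $p+1$ is a power of~2, the elements of odd order of $\FF_{p^2}^*$ lie in $\FF_p$ and are central in $\Gamma(p)$. So $\Gamma(p)$ is nilpotent. The group $N_{p'}$ embeds in $E(p)/V(p)\simeq\Gamma(p)$ and centralizes $N_p=N\cap V(p)$. It remains to note that $\Gamma(p)$ is faithful on $V(p)$ and that the stabilizer of a nonzero vector has order~2.
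\end{proof}

\begin{Lemma}\label{L:GL}
Let $q$ be a prime power, and let $r$ be a prime not dividing~$q$.

$(1)$ Suppose that $r$ divides $q-1$, and that $q\equiv1\pmod4$ if $r=2$. Put $a=(q-1)_r$. Then $(q^i-1)_r=a\cdot i_r$ for all $i\ge1$, and $|\GL_n(q)|_r\le a(a\rho_r)^{n-1}$.

$(2)$ If $q\equiv3\pmod4$, $n$ is even and $b=(q^2-1)_2$, then $|\GL_n(q)|_2\le2b(4b)^{n/2-1}$.

$(3)$ If $t$ is the order of $q$ modulo $r$, then $|\GL_n(q)|_r=|\GL_{\lfloor n/t\rfloor}(q^t)|_r$.
\end{Lemma}

\begin{proof}
We have $|\GL_n(q)|_r=\prod_{i=1}^n(q^i-1)_r$, which gives~(3). The formula for $(q^i-1)_r$ in (1) is the usual lifting of the exponent, and it gives $|\GL_n(q)|_r=a^n(n!)_r$. In (2) we have $(q^{2j-1}-1)_2=2$ and $(q^{2j}-1)_2=b\cdot j_2$, so $|\GL_n(q)|_2=(2b)^{n/2}((n/2)!)_2$.
\end{proof}

Comparing the order of a coprime linear group with the order of its module, with exceptions at Fermat and Mersenne primes, goes back to Burnside \cite{Bu}; see also \cite{Gl,BiP}. We need the following form of this comparison.

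\begin{Lemma}\label{L:irr}
Let a nilpotent $p'$-group $X$ act faithfully and irreducibly on an $\FF_p$-space~$W$, and let $|X|\ge|W|$. If $\pi(X)\cup\{p\}$ is not exceptional, then $X$ is an $r$-group for a prime $r$ such that $pr$ is even.
\end{Lemma}

\begin{proof}
Let $F$ be the field $\End_X(W)$, and put $q=|F|$ and $n=\dim_FW$. The $F$-spans of the groups $X_r$, $r\in\pi(X)$, are semisimple algebras that commute with each other and generate $\End_F(W)$. So each of them has centre $F$ and is a full matrix algebra over~$F$, say of degree~$n_r$, and $\End_F(W)$ is their tensor product. Thus $n=\prod n_r$, and $X_r$ is an absolutely irreducible subgroup of $\GL_{n_r}(q)$. In particular, $n_r$ is a power of~$r$. Since $Z(X_r)$ consists of scalars, $\pi(X)\subseteq\pi(q-1)$.

Put $a_r=(q-1)_r$, and call $r\in\pi(X)$ \emph{heavy} if $|X_r|>a_rq^{n_r-1}$. We have $\prod a_r<q$ and $\sum(n_r-1)\le n-1$, while $|X|\ge q^n$. So a heavy prime exists. Clearly $n_r>1$ for every heavy~$r$.

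Suppose that a heavy prime $r$ satisfies the hypothesis of Lemma~\ref{L:GL}(1). Then $2a_r\ge a_r\rho_r>q$, and so $a_r=q-1$. Hence $\pi(X)=\{r\}$, and $pr$ is even because $q(q-1)$ is even.

We may now assume that 2 is the only heavy prime and that $q\equiv3\pmod4$. If $q=3$, then $\pi(X)=\{2\}$. The same holds if $q=7$, because $\{2,3,7\}$ is exceptional. Let $q\ge11$, and put $b=(q^2-1)_2=2(q+1)_2$. Then $4b\le8(q+1)<q^2$, so $|X_2|\le2bq^{n_2-2}$ by Lemma~\ref{L:GL}(2). Let $a$ be the product of the numbers $a_r$ over all odd $r\in\pi(X)$. We obtain
$$
q^n\le|X|\le2ab\,q^{n-2}.
$$
Since $ab$ divides $q^2-1$, this forces $ab=q^2-1$. As $a\le(q-1)/2$ and $b\le2(q+1)$, both are equalities. So $\pi(X)=\pi(q-1)$, and $q+1$ is a power of~2. Write $q=p^f$. Since $q\equiv3\pmod4$, the exponent $f$ is odd, and $(q+1)/(p+1)$ is an odd integer. Therefore $q=p$ is a Mersenne prime and $\pi(X)\cup\{p\}$ is exceptional, a contradiction.
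\end{proof}

Let a $p'$-group $X$ act on a $p$-group~$P$. We say that $X$ is \emph{dominant} on $P$ if
$$
|C_P(Y):C_P(X)|\le|X:Y|\quad\text{for all }Y\le X.
$$
In other words, $X$ maximizes $|Y|\,|C_P(Y)|$, a measure of the kind considered by Chermak and Delgado \cite{CD}.

\begin{Lemma}\label{L:dom}
Let $X$ be dominant on~$P$, and let $W$ be a factor of an $X$-invariant subnormal series of~$P$. Then $X$ and $X/C_X(W)$ are dominant on~$W$. If $C_W(X)$ is trivial, then $|X/C_X(W)|\ge|W|$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{L:std}(2), the index $|C_W(Y):C_W(X)|$ divides $|C_P(Y):C_P(X)|$. So $X$ is dominant on~$W$. Taking full preimages of subgroups gives the same for $X/C_X(W)$. For the last claim take $Y=C_X(W)$.
\end{proof}

\begin{Lemma}\label{L:large}
If $H\in\cA_\infty(G)$ and $p$ is a prime, then $H_{p'}$ is dominant on $O_p(G)$.
\end{Lemma}

\begin{proof}
Let $P=O_p(G)$, $Y\le H_{p'}$ and $C=C_P(Y)$. The group $H_p$ normalizes~$C$, so $H_pC\times Y$ is a nilpotent subgroup of~$G$. Since $C\cap H_p\le C_P(H_{p'})\le C$, we have
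$$
|H_p|\,|H_{p'}|\ge|H_pC|\,|Y|\ge|H_p|\,|C:C_P(H_{p'})|\,|Y|,
$$
as required.
\end{proof}

\begin{Lemma}\label{L:cliff}
Let $r$ and $s$ be distinct odd primes, and let $L=Q\rtimes R$, where $Q$ is an abelian $s$-group and $R$ is an $r$-group. Let $V$ be a finite $\FF_2L$-module with $C_V(Q)=0$. If $R$ is dominant on~$V$, then $R$ centralizes~$V$.
\end{Lemma}

\begin{proof}
By Maschke's theorem and Lemma~\ref{L:dom}, we may assume that $V$ is irreducible. Let $U$ be a homogeneous component of $V$ as a $Q$-module, let $R_1$ be its stabilizer in~$R$, and put $n=|R:R_1|$. By Clifford's theorem, $V$ is the direct sum of the $n$ translates of $U$ under~$R$. The image of $\FF_2Q$ in $\End(U)$ is a field~$F$, and $s$ divides $|F|-1$. The group $R_1$ acts on $U$ semilinearly over~$F$. Let $R_2$ be the kernel of the map $R_1\to\Aut F$, let $F_0$ be the fixed field of~$R_1$, and put $d=|R_1:R_2|=[F:F_0]$.

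\emph{Case 1: $C_U(R_2)\ne0$.} The group $R_1/R_2\simeq\operatorname{Gal}(F/F_0)$ acts semilinearly on the $F$-space $C_U(R_2)$. By Galois descent it fixes a vector $u\ne0$. Let $\theta$ generate a normal basis of $F$ over~$F_0$. Then the $R$-orbit of $\theta u$ is linearly independent over~$\FF_2$, and the stabilizer of $\theta u$ is~$R_2$. So this orbit spans the permutation module $V_0$ of $R$ on the cosets of~$R_2$.

Suppose that $R_2<R$, and take a maximal subgroup $Y$ of $R$ containing~$R_2$. It is normal of index~$r$, so it has exactly $r$ orbits on the cosets of~$R_2$. Hence
$$
|C_{V_0}(Y):C_{V_0}(R)|=2^{r-1}>r=|R:Y|,
$$
contrary to Lemma~\ref{L:dom}. Thus $R_2=R$ and $U=V$. Now $C_V(R)$ is a nonzero $F$-subspace, hence an $L$-submodule, and so $C_V(R)=V$.

\emph{Case 2: $C_U(R_2)=0$.} We show that this case is impossible. Here $C_V(R)=0$, so $|R/C_R(V)|\ge|V|=|U|^n$ by Lemma~\ref{L:dom}. Let $t$ be the order of $|F|$ modulo~$r$, and put
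$$
q=|F|^t,\qquad a=(q-1)_r,\qquad l=\lfloor(\dim_FU)/t\rfloor .
$$
Then $|U|\ge q^l$. Also $l\ge1$, because $R_2$ acts on $U$ linearly and nontrivially. Let $\overline{R}_1$ be the group induced by $R_1$ on~$U$. Parts (3) and (1) of Lemma~\ref{L:GL} give $|\overline{R}_1|\le da(a\rho_r)^{l-1}$. Considering the action of $R$ on the $n$ components, we get
$$
q^{ln}\le|R/C_R(V)|\le|\overline{R}_1|^n(n!)_r<(|\overline{R}_1|\rho_r)^n\le(da\rho_r)^{ln}.
$$
Thus $q<\sqrt3\,da$.

If $d=1$, this is false, since $sa$ divides $q-1$. Let $d>1$. Then $d$ is a power of~$r$, so $d\ge3$ and $\sqrt3\,d^2\le4^{d-1}$. Write $q=q_0^d$, where $q_0=|F_0|^t$. By Fermat's little theorem, $q_0\equiv q\equiv1\pmod r$. Hence $q_0\ge4$, and $a=d\,(q_0-1)_r<dq_0$ by Lemma~\ref{L:GL}(1). Therefore
$$
\sqrt3\,da<\sqrt3\,d^2q_0\le4^{d-1}q_0\le q,
$$
again a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{T1}}

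We start with a group $T=S\rtimes\langle t\rangle$, where $t$ has prime order $p\in\pi$, subgroups $Z,W\le S$ of orders $z,w$, and an integer~$n$. They are chosen as follows.
$$
\begin{array}{c|c|c|c|c|c|c}
\pi&S&t&p&z&w&n\\ \hline
\text{all primes}&\Alt_5&(1\,2)&2&5&4&2\\
\text{odd primes}&\Sz(8)&\text{field automorphism}&3&13&5&8
\end{array}
$$
In the first row $W$ is the Klein four-group on $\{1,2,3,4\}$. In the second row $W$ is the subgroup of order 5 in $C_S(t)\simeq\Sz(2)$, a group of order~20. Put $\kappa=z/w$. In both cases:

(a) every nilpotent $\pi$-subgroup of $S$ has order at most~$z$;

(b) if $N\le T$ is a nilpotent $\pi$-subgroup and $N\not\le S$, then $|N\cap S|\le w$;

(c) $Z$ and $W\langle t\rangle$ are nilpotent $\pi$-groups of class at most~2;

(d) $1<\kappa<p$ and $\kappa^n\le p^{n-1}$.

For $\Alt_5$ these facts are immediate. The group $\Sz(8)$ has order $2^6\cdot5\cdot7\cdot13$, and its elements have orders $1,2,4,5,7,13$ \cite{Atlas}. Its nilpotent subgroups of odd order are therefore cyclic of order at most~13, which gives~(a). A subgroup $N$ as in (b) contains a conjugate of the Sylow 3-subgroup $\langle t\rangle$ of~$T$, and this conjugate centralizes $N\cap S$. This gives~(b). Finally, (c) is clear, and $(13/5)^8<2089<3^7$.

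Let $D$ be a group of order $p^{c+2}$ and class $c+1$. For example, one can take $\bigl(\ZZ[\zeta]/(1-\zeta)^{c+1}\bigr)\rtimes\langle\zeta\rangle$, where $\zeta$ is a primitive $p$th root of unity. The maximal subgroups of $D$ have order $m=p^{c+1}$, and so have class at most~$c$. Choose epimorphisms $\alpha,\beta\colon D\to\ZZ_p$ with distinct kernels. Let $\alpha_i,\beta_i\colon D^n\to\ZZ_p$ be their compositions with the $i$th projection, let $\beta_{n+1}=\beta_1$, and put
$$
\lambda_i=\alpha_i,\qquad\lambda_{n+i}=\beta_i-\beta_{i+1}\qquad(1\le i\le n).
$$
Define
$$
X=\{(g_1,\dots,g_{2n},x)\in T^{2n}\times D^n\mid g_j\in St^{\lambda_j(x)}\text{ for all }j\}.
$$
We show that $\cI_c^\pi(X)$ contains two subgroups of distinct orders.

For $B\le D^n$, let $e(B)$ be the number of indices $j$ with $\lambda_j(B)\ne0$, and put
$$
f(B)=|B|\,z^{2n}\kappa^{-e(B)}.
$$
Let $N$ be a nilpotent $\pi$-subgroup of $X$ with image $B$ in~$D^n$. Applying (a) and (b) to the projections of $N$ to the factors~$T$, we obtain
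\begin{equation}\label{e1}
|N|\le f(B).
\end{equation}
This bound is attained for every~$B$. Indeed, put $Y_j=Z$ if $\lambda_j(B)=0$, and $Y_j=W\langle t\rangle$ otherwise. Then
$$
N(B)=X\cap(Y_1\times\dots\times Y_{2n}\times B)
$$
is a nilpotent $\pi$-group of order $f(B)$. By~(c), it has class at most $c$ whenever $B$ does.

The groups $B_\alpha=(\ker\alpha)^n$ and $B_\beta=(\ker\beta)^n$ have order $m^n$ and class at most~$c$, and $e(B_\alpha)=e(B_\beta)=n$. We claim that every $B\le D^n$ of class at most $c$ satisfies
\begin{equation}\label{e2}
f(B)\le m^nz^{2n}\kappa^{-n}=f(B_\alpha)=f(B_\beta).
\end{equation}
All projections of $B$ to $D$ are proper, so $B\le M=M_1\times\dots\times M_n$ for some maximal subgroups $M_i$ of~$D$. Regard $\alpha_i$, $\beta_i$ and $\lambda_j$ as elements of the vector space $\operatorname{Hom}(M,\ZZ_p)$. For each $i$, at least one of $\alpha_i$ and $\beta_i$ is nonzero. Let $e=e(B)$, and let $h$ be the dimension of the span of those $\lambda_j$ that vanish on~$B$. Then $|B|\le m^np^{-h}$, so it suffices to prove that $p^h\kappa^e\ge\kappa^n$. By~(d), this holds if $h+e\ge n$, and also if $h\ge n-1$.

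Suppose that $M=B_\alpha$. Then all $\alpha_i$ are zero and the $\beta_i$ are linearly independent. So any $n-1$ of $\lambda_{n+1},\dots,\lambda_{2n}$ are linearly independent, and exactly $n-e$ of these $n$ maps vanish on~$B$. Thus $h=n-1$ if $e=0$, and $h=n-e$ otherwise.

Suppose that $M\ne B_\alpha$, and let $\Lambda$ be the span of all the~$\lambda_j$. Since $h+e\ge\dim\Lambda$, it is enough to show that $\dim\Lambda\ge n$. If some $\beta_i$ is zero, then $\Lambda$ contains all $\alpha_j$ and all~$\beta_j$, and so $\dim\Lambda\ge n$. Otherwise the differences $\beta_i-\beta_{i+1}$ span a space of dimension $n-1$, each nonzero element of which is nontrivial on at least two factors of~$M$. Since $M\ne B_\alpha$, some $\alpha_i$ is nonzero, and it lies outside this space. Again $\dim\Lambda\ge n$, and (\ref{e2}) follows.

By (\ref{e1}) and (\ref{e2}), both $N(B_\alpha)$ and $N(B_\beta)$ belong to $\cA_c^\pi(X)$.

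Let $N$ be a nilpotent $\pi$-subgroup containing $U=N(B_\alpha)$. Each of its first $n$ projections contains~$Z$, and hence lies in $S$ by~(b), because $z>w$. So the image of $N$ in $D^n$ is~$B_\alpha$, and $N=U$ by~(\ref{e1}). Thus $U\in\cI_c^\pi(X)$.

On the other hand, the subgroup $B^*=\{x\in D^n\mid\beta_1(x)=\dots=\beta_n(x)\}$ contains $B_\beta$ with index~$p$, and the same maps $\lambda_j$ vanish on $B^*$ and on~$B_\beta$. Therefore $N(B_\beta)<N(B^*)$. Let $V$ be a maximal nilpotent $\pi$-subgroup of $X$ containing $N(B^*)$. Then $V\in\cI_c^\pi(X)$ and $|V|\ge p|U|$.

Finally, choose a prime $r\ge k$ that does not divide $|X|$ and satisfies $r|X|<2^r$. Lemma~\ref{L:wr} applies to $G=X\wr\ZZ_r$. The direct products of $i$ copies of $U$ and $r-i$ copies of~$V$, where $0\le i\le r$, belong to $\cI_c^\pi(G)$ and have pairwise distinct orders. By the same lemma, $\cI_c^\pi(G)$ has a member that is not pronormal.\qed

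\section{Proof of Theorem~\ref{T2}}

Let $G$ be solvable, and suppose that $\pi(G)$ is not exceptional. We first show that the odd parts of large nilpotent subgroups behave like subgroups of prime power order, and then compare the odd parts with the 2-parts.

\medskip
\emph{Step 1. Let $H\in\cA_\infty(G)$ and let $r$ be an odd prime. Then $H_r$ centralizes $O_p(G)$ for every odd prime $p\ne r$, and $H_r$ is dominant on $O_2(G)$.}

Let $p\ne r$ be a prime, $P=O_p(G)$ and $X=H_{p'}$. Take a composition series of $P$ as a group with operators~$X$, and let $W$ be a factor on which $X$ acts nontrivially. Lemmas~\ref{L:large} and~\ref{L:dom} give $|X/C_X(W)|\ge|W|$. By Lemma~\ref{L:irr}, the group $X/C_X(W)$ has prime power order, and it is a 2-group if $p$ is odd. So for odd $p$ the group $H_r$ centralizes all factors of the series, and hence centralizes~$P$.

Let $p=2$. Every factor of the series is centralized by $H_r$ or by~$X_{r'}$. Take $Y\le H_r$ and put $Y^*=Y\times X_{r'}$. For a factor $W$ of either kind we have $|C_W(Y):C_W(H_r)|=|C_W(Y^*):C_W(X)|$. Lemmas~\ref{L:std}(2) and~\ref{L:large} now give
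$$
|C_P(Y):C_P(H_r)|=|C_P(Y^*):C_P(X)|\le|X:Y^*|=|H_r:Y|.
$$

\medskip
\emph{Step 2. If $H,K\in\cA_\infty(G)$, then there is $x\in M=\langle H_{2'},K_{2'}\rangle$ such that $\langle H_{2'},K_{2'}^x\rangle$ is nilpotent of odd order.}

By Hall's theorem, after conjugating $K$ by an element of $M$ we may assume that $H_{2'}$ and $K_{2'}$ lie in a Hall $2'$-subgroup $L$ of~$M$. For an odd prime~$r$, let $N_r$ be the normal closure of $\langle H_r,K_r\rangle$ in~$L$. By Step~1, the group $N_r$ centralizes $O_p(G)$ for all odd $p\ne r$.

Fix distinct odd primes $r$ and~$s$, and put $Z=N_r\cap N_s$. Then $Z$ centralizes $O_p(G)$ for every odd~$p$. We show that it also centralizes $O_2(G)$. Let $V$ be a composition factor of $O_2(G)$ as a group with operators~$L$, and suppose that $\overline L=L/C_L(V)\ne1$. A minimal normal subgroup $Q$ of $\overline L$ is an elementary abelian $t$-group for an odd prime~$t$, and $C_V(Q)=0$. By symmetry we may assume that $r\ne t$. By Step~1 and Lemma~\ref{L:dom}, the images of $H_r$ and $K_r$ in $\overline L$ are dominant on~$V$. Lemma~\ref{L:cliff} shows that both images are trivial. Hence $N_r$, and with it~$Z$, centralizes~$V$. By Lemma~\ref{L:std}(2), the group $Z$ centralizes $O_2(G)$.

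Thus $Z\le Z(F(G))$ by Lemma~\ref{L:std}(1). Let $u\in N_r$ be an $r$-element and $v\in N_s$ an $s$-element. Then $[u,v]\in Z$. Since $Z$ has odd order, $u$ centralizes~$Z_{r'}$, and so $\langle u\rangle Z$ is nilpotent. This group contains the $r$-elements $u$ and $u^v=u[u,v]$. Therefore $[u,v]$ is an $r$-element. By symmetry it is also an $s$-element, so $[u,v]=1$. As $N_r$ is generated by $r$-elements and $N_s$ by $s$-elements, we obtain $[N_r,N_s]=1$.

For each $r\in\pi(L)$, Sylow's theorem provides $x_r\in N_r$ such that $\langle H_r,K_r^{x_r}\rangle$ is an $r$-subgroup of~$N_r$. Put $x=\prod_rx_r$. Then $K_r^x=K_r^{x_r}$ for all~$r$, and $\langle H_{2'},K_{2'}^x\rangle$ is the direct product of the groups $\langle H_r,K_r^{x_r}\rangle$.

\medskip
\emph{Step 3. Any two subgroups $H,K\in\cA_\infty(G)$ are conjugate.}

Since $|H|=|K|$, we have $|H_\sigma|=|K_\sigma|$ for $\sigma\in\{2,2'\}$. For $g\in G$ put
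$$
i_\sigma(g)=|H_\sigma:H_\sigma\cap K_\sigma^g|.
$$
Choose a pair $(\sigma,g)$ for which this number is least. Replacing $K$ by~$K^g$, we may assume that $g=1$. Let $\tau$ be the other element of $\{2,2'\}$, and put $M=\langle H_\tau,K_\tau\rangle$. There is $x\in M$ such that $J=\langle H_\tau,K_\tau^x\rangle$ is a nilpotent $\tau$-group. This follows from Sylow's theorem if $\tau=2$, and from Step~2 if $\tau=2'$.

The subgroup $C=H_\sigma\cap K_\sigma$ centralizes~$M$, and $J\le M$. So $C\times J$ is nilpotent, and
$$
|H|\ge|C|\,|J|\ge|C|\,|H_\tau K_\tau^x|=\frac{|H_\sigma|}{i_\sigma(1)}\cdot|H_\tau|\,i_\tau(x).
$$
Hence $i_\tau(x)\le i_\sigma(1)$, and the minimal choice gives equality. These two numbers are coprime, so both equal~1. Thus $K_\tau^x=H_\tau$ and $K_\sigma=H_\sigma=C$. Since $x$ centralizes~$C$, we conclude that $K^x=H$.\qed

\section{Proof of Theorem~\ref{T3}}

We first construct a $\{2,3\}$-group with a quotient $\ZZ_2\times\ZZ_3$ such that either factor is covered by a nilpotent subgroup of big order, while a nilpotent subgroup covering both is small.

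Let $A=V(3)\rtimes\FF_9^*$, a subgroup of order 72 and index~2 in $E(3)$. In $E(3)\wr\ZZ_3$ consider the subgroup $K=A\times A\times A$, the element $\varphi=(\varphi_3,\varphi_3,\varphi_3)$ and the cyclic shift~$\sigma$. Put
$$
T=K\rtimes(\langle\varphi\rangle\times\langle\sigma\rangle),
$$
and let $(\mu,\nu)\colon T\to\ZZ_2\times\ZZ_3$ be the natural epimorphism with kernel~$K$. We claim that every nilpotent subgroup $M$ of $T$ satisfies
\begin{equation}\label{e3}
|M\cap K|\le
\begin{cases}
729&\text{always},\\
512&\text{if }\mu(M)\ne0,\\
72&\text{if }\mu(M)\ne0\text{ and }\nu(M)\ne0.
\end{cases}
\end{equation}
Let $M^{(1)},M^{(2)},M^{(3)}$ be the projections of $M\cap K\langle\varphi\rangle$ to the factors $E(3)$. By Lemma~\ref{L:aff}, each has order 3, 6, 9 or a divisor of~16. So $|M^{(i)}\cap A|\le9$, which gives the first bound. If $\mu(M)\ne0$, then $M$ contains a 2-element of the coset $K\varphi$. In this case $M^{(i)}\cap A$ has index~2 in~$M^{(i)}$, so its order is 3 or divides~8. This gives the second bound. If also $\nu(M)\ne0$, then by Lemma~\ref{L:ker} the kernel of the first projection of $M\cap K$ is a 3-group. This kernel has order at most $3\cdot3$, and the image has order at most~8. This proves~(\ref{e3}).

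Put $Q=(\FF_9^*)^3$. The first two bounds are attained by the 3-group $P_3=V(3)^3\langle\sigma\rangle$ and by the 2-group $P_2=Q\langle\varphi\rangle$, respectively.

Now let $p>3$ be a Mersenne prime, and write $E$, $V$, $\Gamma$ for $E(p)$, $V(p)$, $\Gamma(p)$. Since $p\equiv1\pmod3$ and $\Gamma$ is nilpotent, there is an epimorphism $\varepsilon\colon\Gamma\to\ZZ_3$. Let $\delta_1,\delta_2\colon\Gamma\to\ZZ_2$ be the epimorphisms with
$$
\ker\delta_1=\FF_{p^2}^*,\qquad\ker\delta_2=\{y^2\mid y\in\FF_{p^2}^*\}\langle\varphi_p\rangle .
$$
We regard these three maps as homomorphisms of $E$ that vanish on~$V$. Let $G$ consist of all $(e_1,e_2,t_1,t_2)\in E\times E\times T\times T$ such that
$$
\mu(t_1)=\delta_1(e_1),\quad\nu(t_2)=\varepsilon(e_1),\qquad
\mu(t_2)=\delta_2(e_2),\quad\nu(t_1)=\varepsilon(e_2).
$$
Then $G$ is an extension of $K\times K$ by $E\times E$. It is solvable, $\pi(G)=\pi(p(p-1))$, and $|G|_p=p^4$. For $p=7$ its order is $2^{28}\cdot3^{14}\cdot7^4$.

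Put $\gamma=|\Gamma|=2(p^2-1)$, so that $3p^2/2<\gamma<2p^2$. The subgroups
$$
H^{(1)}=G\cap(\Gamma\times V\times P_2\times P_3),\qquad
H^{(2)}=G\cap(V\times\Gamma\times P_3\times P_2)
$$
are nilpotent, and both have order
$$
d=\gamma p^2\cdot512\cdot729 .
$$
We show that they are large. Let $N\le G$ be nilpotent, and denote its four projections by $X_1,X_2\le E$ and $Y_1,Y_2\le T$. Then
$$
|N|\le|X_1|\,|X_2|\,|Y_1\cap K|\,|Y_2\cap K|.
$$
If $|X_1|>p^2$, then $X_1$ is a complement to $V$ by Lemma~\ref{L:aff}. In that case $|X_1|=\gamma$, $\mu(Y_1)\ne0$ and $\nu(Y_2)\ne0$. Similarly, if $|X_2|>p^2$, then $|X_2|=\gamma$, $\mu(Y_2)\ne0$ and $\nu(Y_1)\ne0$. So (\ref{e3}) yields the following bounds:

$\bullet$ if neither $|X_i|$ exceeds $p^2$, then $|N|\le p^4\cdot729^2<d$;

$\bullet$ if exactly one of them does, then $|N|\le d$;

$\bullet$ if both do, then $|N|\le\gamma^2\cdot72^2<d$.

Hence $H^{(1)},H^{(2)}\in\cA_\infty(G)$.

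The Sylow 2-subgroup of $\Gamma$ is the nonabelian group $\Gamma_2=\langle a,\varphi_p\rangle$, where $a\in\FF_{p^2}^*$ has order $2(p+1)$. The Sylow 2-subgroup of $H^{(i)}$ is isomorphic to $S_i=Q\rtimes\Gamma_2$, where $x\in\Gamma_2$ acts on $Q$ as $\varphi^{\delta_i(x)}$. An abelian subgroup of index~2 in $S_i$ cannot map onto~$\Gamma_2$. It must therefore contain~$Q$, and so it must coincide with the subgroup
$$
C_{S_i}(Q)=Q\times(\Gamma_2\cap\ker\delta_i),
$$
which has index~2. For $i=1$ this subgroup is $Q\times\langle a\rangle$ and is abelian. For $i=2$ it is $Q\times\langle a^2,\varphi_p\rangle$ and is nonabelian, since $\varphi_p$ inverts the element $a^2$ of order $p+1$. So $S_1$ has an abelian subgroup of index~2 and $S_2$ does not. Thus $H^{(1)}\not\simeq H^{(2)}$.

Finally, $d>2p^4$ and $2^{p-1}>p$, so $p\,|G|_p^{\,p-1}d<d^{\,p}$. By Lemma~\ref{L:wr} with $c=\infty$ and $r=p$, the group $G\wr\ZZ_p$ has a large nilpotent subgroup that is not pronormal.\qed

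\medskip
In the proof of Theorem~\ref{T2}, solvability is used only in Step~2. We do not know whether it is needed.

\begin{Prob}
Let $G$ be a nonsolvable group such that $\pi(G)$ is not exceptional. Are the large nilpotent subgroups of $G$ conjugate?
\end{Prob}

\end{document}
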